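\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A lonely weak tile with twelve points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiss, Londner, Matolcsi and Somlai found a set which tiles its complement weakly although it has no spectrum and is not a tile. We give a short, self-contained proof of their theorem. The example has twelve points and lies in a group of order $48$, and a single parity argument of Euler rules out both tiling and spectrality. It yields a finite union of unit cubes with the same properties in $\R^d$, for every $d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Fuglede's conjecture of 1974 \cite{fug} predicted that a set has an orthogonal basis of exponentials exactly when it tiles space by translations. Both implications have since been refuted. The two properties do, however, have a common consequence, which Lev and Matolcsi \cite{conv} named {\it weak tiling}.

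\medskip

Kiss, Londner, Matolcsi and Somlai \cite{lonely} proved that a weak tile may lack both properties, and called such a set {\it lonely}. The purpose of this note is to give a simpler proof of this theorem. The proof needs no counterexample to Fuglede's conjecture and no facts about cyclotomic fields. It also lowers the dimension of their Euclidean example from $5$ to $2$.

\medskip

Section \ref{sec2} contains the definitions and an account of earlier constructions. The example and all proofs are in Section \ref{sec3}.

\section{Spectral sets, tiles and weak tiles}\label{sec2}

Let $E$ be a finite Abelian group or $\R^d$, and let $X\subset E$ be a bounded measurable set of positive measure. We write $|X|$ for its cardinality or its volume, respectively. The set $X$ is a {\it tile} if there is a set $\Lambda\subset E$ with $\sum_{\lambda\in\Lambda}1_X(x-\lambda)=1$ almost everywhere. It is {\it spectral} if some set of characters of $E$, called a {\it spectrum}, is an orthogonal basis of $L^2(X)$. It {\it tiles its complement weakly} if $1_X\ast\nu=1_{X^c}$ almost everywhere, for some positive, locally finite measure $\nu$.

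\medskip

The first spectral set which does not tile is due to Tao \cite{tao}, and the first tile without a spectrum to Kolountzakis and Matolcsi \cite{tnos}, both in dimension $5$. Zhang \cite{zhang} has recently given examples of both kinds in the plane. On the positive side, Lev and Matolcsi \cite{conv} showed that spectral sets, like tiles, tile their complements weakly, and used this to settle the conjecture for convex bodies. Kolountzakis, Lev and Matolcsi \cite{weak} then asked whether there are any weak tiles besides the tiles and the spectral sets.

\medskip

The answer in \cite{lonely} starts from a non-spectral tile in $\Z_6^5\times\Z_q$ and a spectral non-tile in $\Z_p^4$. Their product is perturbed, and Galois theory together with a case analysis shows that the resulting set has no spectrum. The example is then lifted to $\R^5$. A second construction, by Fan and Kiss \cite{fk}, gives a set of $10800$ points in $\Z_{324000}$, analyzed through cyclotomic divisibility. Their group is cyclic, an additional feature which neither the example of \cite{lonely} nor the one below has.

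\medskip

Several ideas used below come from earlier work. Stacking subgroups in layers goes back to \cite{tnos}. Fan and Kiss \cite{fk} use layers which share a positive definite weak complement but no proper one. Zhang \cite{zhang} stacks three subsets of $\Z_{12}^2$ with a parity obstruction, and reaches the plane by the Chinese remainder theorem. The passage to $\R^d$ follows the method of \cite{tao,fug4,tnos}, and we prove the case we need. What we add is the choice of the layers: three subgroups of $\Z_4^2$, each of which is its own annihilator. With this choice the weak complement is an eigenfunction of the Fourier transform, and tiling and spectrality fail for the same reason.

\section{A small lonely weak tile}\label{sec3}

On a finite Abelian group we use the Fourier transform $\hat f(\gamma)=\sum_x f(x)\gamma(x)$. On $\R^d$ we put $\hat f(\xi)=\int f(x)e^{2\pi i\langle \xi,x\rangle}\,dx$, and on $\Z^d$ the integral is replaced by a sum. The unit mass at $x$ is $\delta_x$. As in \cite{lonely}, we obtain the following stronger form of weak tiling, introduced for finite groups in \cite{kms}.

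\begin{definition}
A subset $X$ of a finite Abelian group $E$ {\it pd-tiles} $E$ if $1_X\ast h=1_E$ for a function $h$ with $h\ge 0$, $\hat h\ge 0$ and $h(0)=1$. A set $\Omega\subset\R^d$ {\it pd-tiles} $\R^d$ if $1_\Omega\ast\mu=1$ almost everywhere for a positive and positive definite measure $\mu$ with $\mu(\{0\})=1$.
\end{definition}

Such a set tiles its complement weakly, by means of $h-\delta_0$ or $\mu-\delta_0$.

\begin{theorem}\label{main}
{\rm (a)} The group $\Z_4^2\times\Z_3$ is pd-tiled by a set of twelve points which is not a tile and is not spectral.

{\rm (b)} For every $d\ge 2$, the space $\R^d$ is pd-tiled by a finite union of unit cubes which is not a tile and is not spectral. For $d\ge3$ this union can be chosen closed and connected.
\end{theorem}

Let $G=\Z_4^2$, and consider the two axes and the diagonal,
\[
A_0=\{(t,0):t\in\Z_4\},\qquad A_1=\{(0,t):t\in\Z_4\},\qquad A_2=\{(t,t):t\in\Z_4\}.
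\]
Any two of these subgroups meet only in $0$. Write $U=A_0\cup A_1\cup A_2$. From now on $E=G\times\Z_3$, and our set is
\[
X=(A_0\times\{0\})\cup(A_1\times\{1\})\cup(A_2\times\{2\})\subset E.
\]

We identify $(a,b)\in G$ with the character $(x,y)\mapsto i^{ay-bx}$. This character is trivial on $A_j$ precisely when $(a,b)\in A_j$, so that
\begin{equation}\label{self}
\hat 1_{A_j}=4\cdot 1_{A_j}\qquad (j=0,1,2).
\end{equation}

The obstruction we use is Euler's observation that a cyclic Latin square of even order has no transversal. See \cite{wan} for a survey, and \cite{ls} for common transversals of three subgroups in general.

\begin{lemma}[Euler]\label{euler}
For any $g_1,\dots,g_4\in G$ there are indices $r\ne s$ with $g_r-g_s\in U$.
\end{lemma}

\begin{proof}
Suppose not, and write $g_r=(x_r,y_r)$. Each of the sequences $(x_r)$, $(y_r)$ and $(x_r-y_r)$ then lists all of $\Z_4$, and so has sum $2$. This gives $2-2=2$ in $\Z_4$, which is false.
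\end{proof}

\begin{lemma}\label{notile}
Among any four translates of $X$, two intersect. In particular, $X$ is not a tile in $E$.
\end{lemma}

\begin{proof}
If $u\in A_j$ and $c\in\Z_3$, then $(u,c)=(u,j)-(0,j-c)\in X-X$. Thus $U\times\Z_3\subset X-X$, and the first claim follows from Lemma \ref{euler}. A tiling would consist of $48/12=4$ disjoint translates.
\end{proof}

\begin{lemma}\label{pd}
The set $X$ pd-tiles $E$.
\end{lemma}

\begin{proof}
Define a nonnegative function on $G$ by
\[
w=\delta_0+\tfrac12\,1_{G\setminus U}=\tfrac12\left(4\delta_0+1_G-1_{A_0}-1_{A_1}-1_{A_2}\right).
\]
From $\hat\delta_0=1_G$, $\hat 1_G=16\delta_0$ and \eqref{self} we read off that $\hat w=4w\ge0$. Hence
\[
\hat 1_{A_j}\hat w=16\cdot 1_{A_j}w=16\delta_0=\hat 1_G,
\]
that is, $1_{A_j}\ast w=1_G$ for each $j$. Let $h(g,0)=w(g)$, and $h(g,j)=0$ for $j\ne0$. Then $h\ge0$, $h(0)=1$, $\hat h(\gamma,c)=\hat w(\gamma)\ge0$, and $(1_X\ast h)(g,j)=(1_{A_j}\ast w)(g)=1$.
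\end{proof}

By \eqref{self}, the Fourier transform of $1_X$ at $(\gamma,c)\in G\times\Z_3$ is
\begin{equation}\label{ft}
\hat 1_X(\gamma,c)=4\sum_{j:\ \gamma\in A_j}e^{2\pi i cj/3}.
\end{equation}
Its modulus is $4$ when $\gamma\in U\setminus\{0\}$, since the sum then has one term. For every other $\gamma$ its value is $0$ or $12$.

\begin{lemma}\label{nospec}
The set $X$ is not spectral in $E$.
\end{lemma}

\begin{proof}
A spectrum would have twelve elements $(\gamma,c)$. As $c$ takes only three values, four of them would have distinct components $\gamma$. By Lemma \ref{euler}, two of these components differ by an element of $U\setminus\{0\}$. By \eqref{ft}, the two corresponding characters are not orthogonal on $X$.
\end{proof}

This proves part (a) of Theorem \ref{main}.

\medskip

It remains to carry the example to $\R^d$, where $d\ge2$. Identify $E$ with a product $\Z_{n_1}\times\dots\times\Z_{n_d}$. By the Chinese remainder theorem, $(n_1,\dots,n_d)=(12,4,1,\dots,1)$ is always a possible choice. Let $\phi:\Z^d\to E$ be the reduction map, let $L=\prod_l n_l\Z$ be its kernel, and let $R=\prod_l[0,n_l)$, a box of volume $48$. Put $k=20d$ and
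\[
P=\phi^{-1}(X)\cap R,\qquad P(k)=\phi^{-1}(X)\cap kR,\qquad \Omega=P(k)+[0,1)^d.
\]
Thus $P(k)$ is the disjoint union of the $k^d$ translates of $P$ by the points of $L\cap kR$, and $|\Omega|=12k^d$.

\medskip

Both negative statements about $\Omega$ rest on the following standard averaging argument.

\begin{lemma}\label{avg}
Let $f\ge0$ be integrable on $\R^d$, and let $\Lambda$ be a countable set with $\sum_{\lambda\in\Lambda}f(x-\lambda)=1$ almost everywhere. If $W$ has finite measure, then some translate of $\Lambda$ has at least $|W|/\int f$ points in $W$.
\end{lemma}

\begin{proof}
Integrating the hypothesis over $W$ gives $|W|=\int f(t)N(t)\,dt$, where $N(t)$ is the number of points of $\Lambda+t$ in $W$. So $N(t)<|W|/\int f$ cannot hold for all $t$.
\end{proof}

\begin{lemma}\label{notileR}
The set $\Omega$ is not a tile in $\R^d$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ tiles with the translation set $\Lambda$. Apply Lemma \ref{avg} to $f=1_\Omega$ and $W=(k-1)R$. Since $|W|/|\Omega|=4(1-1/k)^d\ge4(1-d/k)>3$, we may assume that $\Lambda$ has four points in $W$. By Lemma \ref{notile}, two of them, $\lambda$ and $\lambda'$, have coordinatewise integer parts $m$ and $m'$ for which $X+\phi(m)$ and $X+\phi(m')$ share a point.

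Write this point as $\phi(z)$, with $(k-1)n_l\le z_l<kn_l$ for all $l$. Then $z-m$ and $z-m'$ lie in $kR$, hence in $P(k)$. Therefore $\Omega+\lambda$ and $\Omega+\lambda'$ contain the cubes
\[
z+(\lambda-m)+[0,1)^d\qquad\text{and}\qquad z+(\lambda'-m')+[0,1)^d,
\]
respectively. Both $\lambda-m$ and $\lambda'-m'$ are in $[0,1)^d$, so these cubes overlap in positive measure, a contradiction.
\end{proof}

\begin{lemma}\label{pdR}
The set $\Omega$ pd-tiles $\R^d$.
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{pd}. We cut off $h\circ\phi$ by a triangular function, in order to keep it positive definite. With $B=R\cap\Z^d$, let $\tau=\frac1{48}1_B\ast1_{-B}$ on $\Z^d$. Then $\tau\ge0$, $\hat\tau\ge0$ and $\tau\ast1_L=1$, and $\tau$ agrees with $\delta_0$ on $L$. Put
\[
u=\tau\cdot(h\circ\phi),\qquad v=u\ast1_{kL}.
\]
We have $v\ge0$, $v(0)=1$ and $u\ast1_L=h\circ\phi$. Since $h\circ\phi$ is a nonnegative combination of characters, $\hat u$ is a nonnegative combination of translates of $\hat\tau$, and so $\hat u\ge0$. The Fourier coefficients of $v$ on $\Z^d/kL$ are values of $\hat u$, so $v$ is positive definite. Finally,
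\[
1_{P(k)}\ast v=1_P\ast1_L\ast u=1_P\ast(h\circ\phi)=(1_X\ast h)\circ\phi=1 .
\]
The measure $\mu=\sum_{z\in\Z^d}v(z)\delta_z$ therefore has all the required properties.
\end{proof}

\begin{lemma}\label{nospecR}
The set $\Omega$ is not spectral in $\R^d$.
\end{lemma}

\begin{proof}
The characters of $E$ are the maps $\phi(z)\mapsto e^{2\pi i\langle\alpha,z\rangle}$, where $\alpha$ runs through the $48$ points of $D=\prod_l\{0,\frac1{n_l},\dots,\frac{n_l-1}{n_l}\}$. Let
\[
W=D+\prod_l\Big[0,\frac1{kn_l}\Big)\subset[0,1)^d,\qquad\text{so that } |W|=k^{-d}.
\]
Suppose that $\Lambda\subset\R^d$ is a spectrum of $\Omega$. By Parseval's identity, $f=|\hat1_\Omega|^2/|\Omega|^2$ satisfies the hypothesis of Lemma \ref{avg}, and $\int f=1/|\Omega|$. We may therefore assume that $\Lambda$ has at least $|W||\Omega|=12$ points in $W$. Round twelve of them down to points of $D$.

\medskip

Let $\lambda\ne\lambda'$ be two of the twelve, rounded to $\alpha$ and $\alpha'$. Then $\xi=\lambda-\lambda'$ has the form $\alpha-\alpha'+\varepsilon$ with $|\varepsilon_l|<1/(kn_l)$, and
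\[
0=\hat1_\Omega(\xi)=\hat1_P(\xi)\prod_{l=1}^d\left(\sum_{r=0}^{k-1}e^{2\pi i rn_l\xi_l}\right)\left(\int_0^1e^{2\pi i t\xi_l}\,dt\right).
\]
The integrals are nonzero because $|\xi_l|<1$. The geometric sums are nonzero because $n_l\xi_l$ is at distance less than $1/k$ from an integer. Hence $\hat1_P(\xi)=0$. For each $p\in P$ we have $|\langle\varepsilon,p\rangle|<d/k=1/20$, and so
\[
|\hat1_P(\alpha-\alpha')|=|\hat1_P(\alpha-\alpha')-\hat1_P(\xi)|\le12\cdot\frac{2\pi}{20}<4 .
\]
But $\hat1_P(\alpha-\alpha')$ is a value of $\hat1_X$, so by \eqref{ft} it must be $0$. The rounded points thus give twelve characters which are pairwise orthogonal on $X$, contrary to Lemma \ref{nospec}.
\end{proof}

The last three lemmas prove the first statement of part (b). They hold equally for the closure of $\Omega$, which differs from $\Omega$ by a null set. For $d\ge3$, choose $(n_1,\dots,n_d)=(4,4,3,1,\dots,1)$ with the obvious identification. Omitting trailing zeros, we have
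\[
P=\{(t,0,0),\ (0,t,1),\ (t,t,2):\ 0\le t\le3\}.
\]
The set $P+[0,1]^d$ is connected, since it consists of three chains of cubes which are joined at $t=0$. It also meets its translate by $n_le_l$ for each standard basis vector $e_l$. Indeed, the cube at $n_le_l$ touches the cube at $(3,0,0)$, $(0,3,1)$ or $(0,0,2)$ for $l=1,2,3$, respectively, and the cube at $0$ for $l>3$. Hence the closure of $\Omega$ is connected, and the proof of Theorem \ref{main} is complete.

\end{document}
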